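# The Growth of Completeness Thresholds in Bounded LTL Model Checking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded model checking proves a system correct only when the bound reaches a completeness threshold. This paper determines, for every ω-regular property, how the worst-case threshold grows with the recurrence diameter $n$ of the system. The growth is either $\Theta(n^k)$ for an integer $k$ or $2^{\Theta(n)}$. Every degree $k\ge1$ occurs, already for LTL without the next-time operator on 1-safe Petri nets. The degree is computable, and deciding whether it is finite is PSPACE-complete for Büchi automata and EXPSPACE-complete for LTL. In the polynomial case the stable model translation of Heljanko and Niemelä is complete at polynomial size. In the exponential case, model checking nets of small recurrence diameter is PSPACE-complete, so no polynomial-time translation into normal programs or SAT is complete unless NP = PSPACE.

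## 1 Introduction

Bounded model checking (Biere et al. 1999) looks for counterexamples of a given length with a constraint solver. Heljanko and Niemelä (2003) brought the method to asynchronous systems and answer set programming. They translate a 1-safe Petri net, an LTL formula and a bound into a logic program whose size is linear in each of the three. They also point out the main limitation of the method. A negative answer is conclusive only for a large enough bound, and the bounds that are easy to obtain are exponential in the number of places.

A large enough bound is called a *completeness threshold*. It is commonly measured against the *recurrence diameter*, the length of the longest loop-free path of the system. This parameter does not depend on the property, and the claim that it is at most $n$ can be checked by one solver call of size polynomial in $n$ and the system description (Kroening and Strichman 2003).

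Kroening et al. (2011) showed that thresholds are linear in the recurrence diameter for some LTL formulas and exponential for others. Bundala, Ouaknine and Worrell (2012) proved that for properties of finite words these are the only possibilities. For infinite words, the setting of LTL, they proved that a threshold is linear or at least quadratic, and that linearity is decidable. This left the range between quadratic and exponential unclassified.

In this paper we complete the classification. Every threshold is polynomial of an integer degree or exponential, and the rate can be read off a finite graph built from the property. All degrees occur, so there is no linear–quadratic–exponential trichotomy. We also show that the exponential case is not an artefact of unrolling executions: unless NP = PSPACE, no other encoding avoids a superpolynomial cost.

Section 2 fixes the terminology. Section 3 presents the classification and its consequences for stable model encodings, and Section 4 treats the complexity of classifying a property. The theorems are proved in the appendix.

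## 2 Petri nets and completeness thresholds

A *structure* $M$ over a finite alphabet $\Sigma$ is a finite directed graph with a set of initial states and a letter on each state. The *length* of a path is its number of states. A path is *loop-free* if no state repeats. The *recurrence diameter* $rd(M)$ is the greatest length of a loop-free path through reachable states. The *initialised* recurrence diameter $rd_I(M)$ counts only paths that start in an initial state.

A property is given by its set $L\subseteq\Sigma^\omega$ of *violations*. A *counterexample* is an infinite path from an initial state whose label is in $L$. We call $M$ *faulty* if it has one. Throughout, $L$ is nonempty and is accepted by a nondeterministic Büchi automaton $A$ with $q$ states. By adding a sink we assume that $A$ has a transition for every state and letter.

**Definition 1 (Completeness threshold).** For faulty $M$, let $ct(M)$ be the least value of $|\alpha\beta|$ over counterexamples of the form $\alpha\beta^\omega$, called *lassos*. Put

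$$CT_L(n)=\max\{ct(M): M\text{ is faulty and } rd(M)\le n\},$$

with $\max\emptyset=0$. Define $CT^I_L(n)$ in the same way from $rd_I$.

The following facts are standard.

**Proposition 1.** *A faulty structure has a counterexample $\alpha\beta^\omega$ with no state occurring more than $q$ times in $\alpha\beta$. Moreover, $CT_L(n)\le CT^I_L(n)\le q+q^2+\dots+q^n$.*

*Proof.* In the product of $M$ and $A$, take a reachable simple cycle through an accepting node and a shortest path to that cycle.

Now remove from $\alpha\beta$ all occurrences of its first state $\sigma$. At most $q$ paths remain. Each starts at a successor of $\sigma$, from which loop-free paths avoiding $\sigma$ have length at most $n-1$. The bound follows by induction. ∎

In particular, if a faulty $M'$ maps into $M$ preserving edges, labels and initial states, then

$$ct(M)\le q\,|M'|, \tag{1}$$

where $|M'|$ is the number of states.

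**Nets.** Consider a 1-safe net with a set $AP$ of places used as propositions. Its reachable markings form a structure over $2^{AP}$, in which we give each deadlock a self-loop.

Conversely, in a faulty structure we may keep only the initial state of a shortest counterexample and delete unreachable states and dead ends. This preserves $ct$ and does not increase $rd$. The result is the structure of a 1-safe net with a place for each state and proposition and a transition for each edge. Hence $CT_L$ is unchanged if $M$ ranges over nets. These nets have no concurrency, so our lower bounds also hold in the step semantics.

**Linear temporal logic.** We use $\mathsf U,\mathsf R,\Diamond,\Box$ and the next-time operator $\mathsf X$. A formula $f$ stands for its set of models, that is, for the negated specification. It translates into a Büchi automaton of size $2^{O(|f|)}$ (Vardi and Wolper 1994). Formulas without $\mathsf X$ are invariant under stuttering.

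For an $\mathsf X$-free $f$, a net $N$ and a bound $b$, Heljanko and Niemelä (2003, Theorems 3 and 4) give a program $\Pi(N,f,b)$ of size $O((|N|+|f|)\,b)$ with two properties:

- If the program has a stable model, then $N$ is faulty.
- If $N$ is faulty and $ct(N)\le b$, then the program has a stable model.

## 3 From completeness thresholds to nesting graphs

Long counterexamples arise from loops that cannot be skipped, placed inside other such loops. We describe parts of structures by finitely many types, and then build a graph that records how deeply such loops can be nested.

### 3.1 Segments and types

A *segment* is a finite labelled graph with a set of *entries* and a set of *exits*. A letter denotes a single state that is both entry and exit, and $\emptyset$ is the segment with no states. We use three operations, always on disjoint copies.

- The product $GH$ joins every exit of $G$ to every entry of $H$. It has the entries of $G$ and the exits of $H$. Thus a nonempty word denotes a chain.
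- The sum $G+H$ is the disjoint union.
- The loop $a\langle G\rangle$ adds a *base* state labelled $a$, with edges to the entries of $G$ and from the exits of $G$. The base is the only entry and the only exit.

A segment is read as a structure by making its entries initial.

A *context* $C$ is a structure with an extra unlabelled state $\ast$, the *hole*, which is not initial and has no self-loop. In $C[G]$ the hole is replaced by $G$. Its incoming edges go to all entries, and its outgoing edges leave from all exits.

The *type of a segment* is the following triple $(P,P',W)$, where $p,r$ range over states of $A$.

- $(p,r)\in P$ if $A$ can go from $p$ to $r$ on the label of some path from an entry to an exit.
- $(p,r)\in P'$ if it can do so and enter an accepting state on the way.
- $p\in W$ if $A$ accepts from $p$ the label of some infinite path from an entry.

Segment types are ordered by componentwise inclusion, and $0$ is the type of $\emptyset$. There are at most $\tau=2^{2q^2+q}$ of them.

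The *type of a context* $C$ consists of:

- the set $I$ of states that $A$ can reach on labels of paths of $C[\emptyset]$ from an initial state to a predecessor of the hole;
- a bit telling whether $C[\emptyset]$ is faulty;
- the segment type of $C[\emptyset]$, with the successors of the hole as entries and its predecessors as exits.

**Proposition 2.** *The types of $GH$, $G+H$ and $a\langle G\rangle$ are monotone functions of the types of $G$ and $H$, and sum acts as union. Whether $C[G]$ is faulty depends only on the two types, monotonically in that of $G$. The type of the context $C[X\,a\langle\ast\rangle\,Z]$ depends only on $a$ and the types of $C,X,Z$. All these functions are computable in time polynomial in the size of $A$.*

*Proof.* Cut a path at every edge that connects two parts. Each piece runs from an entry to an exit of one part, except for an initial piece in the context and possibly a last, infinite piece. A run accepts iff it accepts on the last piece or enters an accepting state in infinitely many pieces. The types record exactly which runs on pieces exist. Each question therefore concerns reachability or accepting cycles in a graph with $O(q)$ nodes built from the types. ∎

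We accordingly apply the same operations to types. The next proposition bounds the recurrence diameter in all our constructions.

**Proposition 3.** *Let the states of a graph be partitioned into modules that form a rooted tree with $j$ levels. Suppose that each non-root module has a designated state in its parent, its port, and that every edge between modules joins a module with its port. Then a loop-free path meets at most $2j-1$ modules.*

*Proof.* After moving from a port down into a module, the path cannot return to that port. So all upward moves precede all downward moves. ∎

As a running example take $L_0=(oaob)^*h^\omega$ over the letters $o,a,b,h$, and put

$$Y_0=a,\qquad Y_{j+1}=a\,o\,b\;o\langle Y_j\rangle\,b\;o\langle Y_j\rangle\,b\,o\,a,\qquad M_j=o\langle Y_j\rangle\,b\,h\langle h\rangle .$$

The path that takes each $o$-loop once is a counterexample. Every counterexample must reach $h$, and skipping a loop produces the factor $bob$ or the prefix $ob$. So $ct(M_j)\ge 2^j$. Proposition 3, with the bases as ports, gives $rd(M_j)=O(j)$.

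### 3.2 The classification

**Definition 2 (Nesting graph).** The nodes are the pairs $(c,x)$ of a context type and a segment type such that $c[x]$ is faulty and $c[0]$ is not. There is an edge from $(c,x)$ to $(c',y)$ if there are a letter $a$ and nonzero segment types $u,s,t,v$ such that, with $e=s\,a\langle y\rangle\,t$,

$$ue=u,\qquad ev=v,\qquad x=uv,\qquad c'=c[\,us\;a\langle\ast\rangle\;tv\,]. \tag{2}$$

A node $(c,x)$ is *terminal* if $x$ is the type of a word longer than $\tau$. The *degree* of $A$ is the supremum of the number of nodes on a walk that ends in a terminal node.

A node describes a part of a structure that every counterexample must enter. An edge says that this part can hold arbitrarily many loops, each of which must again be entered.

The degree is at least 1. Indeed, $L$ contains a word $w(aw')^\omega$ with $w$ nonempty and $|w'|>\tau$, and the context $w\,a\langle\ast\rangle$ with the segment $w'$ gives a terminal node.

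Our main result is the following.

**Theorem 1.** *Let $k$ be the degree of $A$. If $k$ is infinite, then $CT_L(n)=2^{\Theta(n)}$. Otherwise $CT_L(n)=\Theta(n^k)$, and*

$$CT_L(n)\le\tau(\gamma n)^k\qquad\text{with }\gamma=4608\,k^2q^2(\tau^2+2).$$

The proof is in Appendix A.1. The theorem shows that the degree depends only on $L$.

Both forms of the recurrence diameter are used in the literature, and they have the same dividing line.

**Theorem 2.** *If the degree $k$ is infinite, then $CT^I_L(n)=2^{\Theta(n)}$. Otherwise $CT^I_L(n)=\Theta(n^{k'})$ for a computable integer $k'$ with $k\le k'\le2k$.*

The proof is in Appendix A.2.

### 3.3 Thresholds of every degree

In the running example a loop is nested in a copy of itself. Such nesting creates new cycles. A property of infinite words can make staying in these cycles a violation, and then a short counterexample appears. Fairness conditions can use this effect to stop the nesting at any chosen depth.

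Let $k\ge1$. Take request and grant propositions $r_i,g_i$ for $1\le i<k$, let $g_0=\bot$, and define

$$\chi_i=\Box\bigl(r_i\to\neg g_{i-1}\wedge(r_i\,\mathsf U\,(\neg r_i\,\mathsf U\,g_i))\bigr)\ \wedge\ \Box\bigl(g_i\to g_i\,\mathsf U\,(r_i\,\mathsf R\,\neg g_i)\bigr),$$

$$\psi_k=\bigwedge_{1\le i<k}\chi_i\ \vee\ \bigvee_{1\le i<k}(\Box\Diamond r_i\wedge\Diamond\Box\neg g_{i-1}).$$

Up to stuttering, $\chi_i$ says that requests and grants of level $i$ alternate. The formula $\psi_k$ is $\mathsf X$-free and has size $O(k)$.

**Theorem 3.** *For every $k\ge1$, $CT_{\psi_k}(n)=\Theta(n^k)$.*

The proof is in Appendix A.3.

### 3.4 Complete model checking with stable models

An exponential threshold shows that one particular encoding is large. Another encoding might describe long counterexamples succinctly. We now rule this out, assuming NP ≠ PSPACE.

Fix $L$ over $2^{AP}$. The problem $\mathrm{MC}(L)$ takes a 1-safe net $N$ and a number $n$ in unary, with the promise that $rd(N)\le n$. It asks whether $N$ is faulty.

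**Theorem 4.** *Let $k$ be the degree of $L$.*

1. *If $k$ is finite, then $\mathrm{MC}(L)$ is in NP. If moreover $L$ is given by an $\mathsf X$-free formula $f$, then the program $\Pi(N,f,\tau(\gamma n)^k)$ has size $O(|N|\,n^k)$ and has a stable model iff $N$ is faulty.*
2. *If $k$ is infinite, then $\mathrm{MC}(L)$ is PSPACE-complete, even for deadlock-free nets.*

The proof is in Appendix A.4.

Existence of a stable model of a normal program is NP-complete. Hence, unless NP = PSPACE, $\mathrm{MC}(L)$ has a sound and complete polynomial-time translation into normal programs, or into SAT, exactly when its threshold is polynomial.

### 3.5 Relation to previous work

Clarke et al. (2004) bound thresholds by parameters of the product of the system with an automaton. Biere et al. (2006) obtain completeness through a loop-freeness test that includes the state of the formula. These methods give a sufficient bound for each instance, but do not classify its growth in terms of the system alone.

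The closest work is that of Kroening et al. (2011) and Bundala et al. (2012), from which we take the problem and the use of unavoidable loops for lower bounds. The former prove linear thresholds for unary temporal logic and give exponential examples. The latter prove the two dichotomies stated in the introduction and show that linearity is PSPACE-complete for Büchi automata. We recall the linear–quadratic–exponential trichotomy as a conjecture from that work, although nothing here depends on this attribution. The formula $\psi_3$ refutes it.

Our types extend the transition profiles of Büchi (1962). Reading a polynomial degree off a chain of pumping patterns is familiar from the study of ambiguity (Weber and Seidl 1991; Gallot, Lhote and Nguyễn 2025). There the parameter is the size of a word or a tree. Here the objects are arbitrary graphs, of which only the longest loop-free path is bounded. The main additional step is the decomposition of a counterexample at $k$ length scales in Appendix A.1.

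## 4 Computing the degree

The nesting graph has exponentially many nodes, but it can be explored without being stored.

**Theorem 5.** *The degree can be computed in polynomial space from a Büchi automaton and in exponential space from an LTL formula. Deciding whether it is finite is PSPACE-complete for Büchi automata and EXPSPACE-complete for LTL with $\mathsf X$. Both hardness results hold under the promise that the threshold is linear or exponential.*

The proof is in Appendix A.5. In particular, linearity is EXPSPACE-complete for LTL.

## 5 Conclusions

We have determined the order of growth of the bound that makes bounded model checking complete, for every ω-regular property. One computable number gives the answer. When it is finite, the existing stable model translation is complete at polynomial size. When it is infinite, the verification problem is PSPACE-complete even for nets of small recurrence diameter.

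The results concern the worst case for a fixed property, and the constant in Theorem 1 is too large for direct use in a tool. Good constants for common specification patterns, and a classification for branching-time properties, remain open.

## Appendix A Proofs

### A.1 Proof of Theorem 1

Proposition 1 gives the exponential upper bound. It remains to turn walks in the nesting graph into long counterexamples, and long counterexamples into walks.

**Lemma 1.** *If the degree $k$ is finite, then $CT_L(n)=\Omega(n^k)$. Otherwise $CT_L(n)=2^{\Omega(n)}$.*

*Proof.* Fix one representative of each type, denoted by the corresponding capital letter. Let $(c_1,x_1),\dots,(c_j,x_j)$ be a walk whose edges are witnessed by $a_i,u_i,s_i,t_i,v_i$. Given $m\ge1$ and a segment $G_j$ of type $x_j$, put

$$G_i=U_i\,\bigl(S_i\,a_i\langle G_{i+1}\rangle\,T_i\bigr)^m\,V_i\quad(i<j),\qquad M=C_1[G_1].$$

By (2) and downward induction, $G_i$ has type $u_ie_i^mv_i=x_i$. So $M$ is faulty.

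We claim that replacing any one copy of $G_i$ in $M$ by a hole gives a context of type $c_i$. This is clear for $i=1$. Let $C$ be the context of a copy of $G_i$. The $h$-th copy of $G_{i+1}$ inside it has the context $C[X\,a_i\langle\ast\rangle\,Z]$, where $X$ has type $u_ie_i^{h-1}s_i=u_is_i$ and $Z$ has type $t_ie_i^{m-h}v_i=t_iv_i$. By (2) this context has type $c_{i+1}$.

Since $c_j[0]$ is not faulty, every counterexample enters all $m^{j-1}$ copies of $G_j$.

A loop-free path of $M$ consists of at most $|C_1|$ states outside $G_1$ and at most $|C_1|+1$ paths inside it. Apply Proposition 3 to $G_1$, where a module is a copy of $G_i$ without its copies of $G_{i+1}$. This gives $rd(M)=O(j(m+|G_j|))$.

If $k$ is finite, take a walk with $j=k$ that ends in a terminal node. A word longer than $\tau$ has two nonempty prefixes of the same type, so it can be pumped without changing its type. We may thus take for $G_k$ a word of length between $m$ and $m+O(1)$. An infinite path that enters a chain visits all of it. Hence $ct(M)\ge m^k$ and $rd(M)=O(m)$ for every $m$.

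If $k$ is infinite, take $m=2$ and let $G_j$ be the fixed representative. Then $ct(M)\ge2^{j-1}$ and $rd(M)=O(j)$ for every $j$. ∎

For the upper bound we use the *last-visit factorisation* of a finite path. Its first factor runs from the first state to the last occurrence of that state, and the rest of the path is factorised in the same way. The first states of the factors form a loop-free path. So a path through reachable states has at most $rd(M)$ factors.

**Lemma 2.** *Let $rd(M)\le n$ and $\lambda,\Lambda\ge1$. Every finite path $\pi$ through reachable states is a concatenation of at most $3n\lambda\lceil|\pi|/\Lambda\rceil$ items. Each item is a single state or has the form $\sigma\rho\sigma$, where $\sigma$ is a state and $\lambda<|\rho|\le\Lambda$.*

*Proof.* Cut $\pi$ into $\lceil|\pi|/\Lambda\rceil$ blocks of length at most $\Lambda$, and take the last-visit factorisation of each. A factor longer than $\lambda+2$ is an item. Split every other factor into its at most $3\lambda$ states. ∎

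Now let $k$ be finite, and define

$$B=16kq,\quad K=3(\tau^2+2),\quad \lambda_1=\tau,\quad \Lambda_j=6Bn\lambda_j,\quad \lambda_{j+1}=BK\Lambda_j .$$

Then $\lambda_{k+1}=\tau(\gamma n)^k$. Suppose, for a contradiction, that $M$ is faulty, $rd(M)\le n$, and $\ell=ct(M)>\lambda_{k+1}$.

**Decomposing the counterexample.** Take a counterexample $\alpha\beta^\omega$ with $|\alpha\beta|=\ell$. Write $\alpha\beta\beta=\sigma_1\pi_1$ and $\beta\beta=\sigma_2\pi_2$, where $\sigma_1,\sigma_2$ are states. The counterexample is $\sigma_1\pi_1(\sigma_2\pi_2)^\omega$, and $1\le|\pi_1|,|\pi_2|\le2\ell$.

Call $\pi_1$ and $\pi_2$ the *pieces of level $k+1$*, and give each the weight $2\ell$. For $j=k,\dots,1$, apply Lemma 2 with $\lambda_j,\Lambda_j$ to every piece of level $j+1$. The inner paths $\rho$ of its items are its *children*. They are the pieces of level $j$, and their weight is their length.

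The total weight on each level is at most $4\ell$. A piece of level $j+1$ has weight $w\ge\lambda_{j+1}\ge\Lambda_j$, so its number of items is at most

$$3n\lambda_j\cdot 2w/\Lambda_j=w/B. \tag{3}$$

Assign a segment $G(\pi)$ to each piece. On level 1 it is the word labelling $\pi$. On higher levels it is a product with one factor per item. A single state labelled $a$ gives $a$, and an item $\sigma\rho\sigma$ with $\sigma$ labelled $a$ gives $a\langle G(\rho)\rangle$. With $a_i$ the label of $\sigma_i$, the structure

$$a_1\,G(\pi_1)\,a_2\langle G(\pi_2)\rangle$$

maps into $M$. It is faulty because the counterexample lifts to it.

Replace words of level 1 by $\emptyset$, one at a time, as long as this is possible with the structure remaining faulty. Call the result $M'$. A piece of level 1 is *rich* if its word survives. A piece of a higher level is *rich* if it has at least $K$ rich children.

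**Lemma 3.** *One of $\pi_1,\pi_2$ is rich.*

*Proof.* Suppose not. By (3), $M'$ has at most $2+4k\ell/B$ states outside the surviving words.

Each surviving word has a lowest ancestor that is not rich, say of level $j+1$ and weight $w$. The word is, or lies within, a rich child of that ancestor. The rich children of that ancestor have total length at most $K\Lambda_j=\lambda_{j+1}/B\le w/B$. Summing over all such ancestors, the surviving words have at most $4k\ell/B$ states.

By (1), $\ell\le q(2+8k\ell/B)=2q+\ell/2$. This contradicts $\ell>\lambda_{k+1}>4q$. ∎

For a piece $\pi$, let $x(\pi)$ be the type of what remains of $G(\pi)$ in $M'$. Let $c(\pi)$ be the type of its context in $M'$.

**Lemma 4.** *If $\pi$ is a rich piece of level $j$, then $(c(\pi),x(\pi))$ starts a walk with $j$ nodes that ends in a terminal node.*

*Proof.* The pair is a node. Indeed, $M'$ is faulty, and deleting the segment of $\pi$ deletes a surviving word, which leaves a structure that is not faulty. For $j=1$ the node is terminal, because $|\pi|>\tau$.

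Let $j>1$. Split the items of $\pi$ into $\tau^2+2$ consecutive groups, each with at least three rich children. At each of the $\tau^2+1$ boundaries, record the types in $M'$ of the product before it and the product after it. Two boundaries have the same record $(u,v)$. If $e$ is the type of the product between them, then $ue=u$, $ev=v$ and $x(\pi)=uv$.

Between these boundaries there is a rich child $\rho$ whose item is neither first nor last. Hence $e=s\,a\langle x(\rho)\rangle\,t$ and $c(\rho)=c(\pi)[us\,a\langle\ast\rangle\,tv]$ for suitable $s,a,t$. The types $u,s,t,v$ are nonzero, since their segments have a path from entry to exit and $A$ has a run on every word. So there is an edge to $(c(\rho),x(\rho))$, and induction finishes the proof. ∎

Lemmas 3 and 4 give a walk with $k+1$ nodes that ends in a terminal node. This contradicts the definition of $k$ and proves Theorem 1. ∎

### A.2 Proof of Theorem 2

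We first compare the two diameters, and then express $CT^I_L$ through a regular set of trees.

**Lemma 5.** $rd(M)\le rd_I(M)^2$.

*Proof.* Let $n=rd_I(M)$, and let $\sigma_1\dots\sigma_\ell$ be a loop-free path through reachable states. Follow a loop-free path from an initial state to $\sigma_1$. Let $i_1>\dots>i_r=1$ be the successive record minima among the indices $i$ of the states $\sigma_i$ that it meets. Then $r\le n$.

Put $i_0=\ell+1$. Following that path to $\sigma_{i_h}$ and continuing along $\sigma_{i_h+1},\dots,\sigma_{i_{h-1}-1}$ is loop-free. So $i_{h-1}-i_h\le n$ for each $h$, and $\ell\le n^2$. ∎

Thus $CT_L(n)\le CT^I_L(n)\le CT_L(n^2)$. With Theorem 1 and Proposition 1, it remains to show that $CT^I_L$ is exponential or has a computable integer degree.

A *tree structure* is a rooted tree with at most $q$ children per node. Each node has a letter and three flags: *start*, *self* and *return*. The root is initial, and every node has edges to its children. The self flag adds a self-loop. The return flag adds an edge to the parent of the nearest start node at or above the node, if there is one. No added edge leads downwards, so $rd_I$ equals the height, counted in nodes.

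Call a tree structure *tight* if it is faulty, but not after the deletion of any one leaf. Let $g(n)$ be the greatest size of a tight tree of height at most $n$.

**Lemma 6.** $g(n)\le CT^I_L(n)\le q\,g(n)$.

*Proof.* A counterexample in a tight tree visits all leaves, and hence all nodes. This gives the first inequality.

For the second, let $M$ be faulty with $rd_I(M)\le n$, and take $\alpha\beta^\omega$ from Proposition 1. We build a tree from this path recursively. For a path $\pi$ with first state $\sigma$, create a node for $\sigma$ as follows.

- Each distinct nonempty factor between consecutive occurrences of $\sigma$ gives a subtree whose root has the start flag.
- A nonempty remainder after the last occurrence of $\sigma$ gives a subtree whose root does not have that flag.
- The self flag is set if $\sigma\sigma$ occurs in $\pi$.
- The return flag is set if $\pi$ is finite and ends in $\sigma$.

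Different children come from different occurrences of $\sigma$ in $\alpha\beta$, so there are at most $q$ of them. Branches map to loop-free initial paths, so the height is at most $n$. The tree structure maps into $M$, and the counterexample lifts to it. Delete leaves until it is tight, and apply (1). ∎

Tightness is expressible in monadic second-order logic on the tree. The edges are definable, and reachability in the product with $A$ can be expressed with one set variable per state of $A$. By the theorem of Thatcher and Wright (1968), one can therefore compute a finite tree automaton that accepts exactly the tight trees. Remove its useless states.

Let $g_p(n)$ be the greatest size of a tree of height at most $n$ that evaluates to the state $p$. For each transition, draw arcs from its parent state to its child states, and consider the strongly connected components.

Suppose some transition has two children in the component of its parent $p$. Then $g_p(n+\kappa)\ge2g_p(n)$ for a constant $\kappa$, and $g$ is exponential.

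Otherwise a run stays in the component of its root along a single branch. By induction over the components, $g_p(n)=\Theta(n^{d_p})$, where $d_p$ is the maximum of $0$ and the following values, taken over transitions whose parent is in the component of $p$:

- $d_r$, for each child $r$ outside the component;
- $1$, and $1+d_r$ for each child $r$ outside the component, if the transition also has a child inside it.

For the upper bound, sum along the branch. For the lower bound, repeat a cycle through the transition $\Omega(n)$ times and attach largest side trees of height at most $n/2$; for values of the first kind, one use of the transition suffices. Maximising $d_p$ over accepting states gives $k'$. ∎

### A.3 Proof of Theorem 3

We show both bounds directly. Put $d=k-1$. For $d=0$ the formula is $\top$ and the claim is clear, so let $d\ge1$.

**Lower bound.** Write $r_i$ and $g_i$ for the singleton letters. Let $o$ be the empty letter, and read the letter $g_0$ as $o$. Define

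$$Y_d=g_d\,o^m,\qquad Y_{i-1}=g_{i-1}\,(r_i\,o\langle Y_i\rangle)^m\quad(1\le i\le d),\qquad M=Y_0\,o\langle o\rangle .$$

Proposition 3 gives $rd(M)=O(m)$. The path that traverses each copy of each $Y_i$ once satisfies every $\chi_i$, so $M$ is faulty.

No $r_1$-state lies on a cycle. For $i>1$, every cycle through an $r_i$-state contains a $g_{i-1}$-state. So no fairness disjunct can hold, and every counterexample satisfies all $\chi_i$.

After an $r_i$-state, a counterexample must enter the adjacent copy of $Y_i$. Otherwise it could see $g_i$ only after another $r_i$, against the first conjunct of $\chi_i$. On leaving the copy it cannot re-enter at once, by the second conjunct, since $Y_i$ contains no $r_i$. By downward induction on $i$, it visits all states of each copy it enters and then leaves that copy. Hence $ct(M)\ge m^{d+1}$.

**Upper bound.** Let $M$ be faulty with $rd(M)\le n$. Suppose that for some $i$ a reachable $r_i$-state lies on a cycle without $g_{i-1}$. A shortest path to that state and a shortest such cycle give $ct(M)\le2n$.

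Otherwise no initial path satisfies a fairness disjunct, so a counterexample $\pi$ satisfies all $\chi_i$. Let $R_i$ be the number of positions of $\pi$ satisfying $r_i$. Let $B_i$ be the number of maximal blocks of positions satisfying $g_i$, so that $B_0=0$.

Consider a finite factor of $\pi$ without $g_{i-1}$. In its last-visit factorisation, a factor of length at least two is a cycle and so contains no $r_i$. Hence it has at most $n$ positions satisfying $r_i$. Since $r_i$ and $g_{i-1}$ never hold together, $R_i\le n(B_{i-1}+1)$.

The second conjunct of $\chi_i$ puts an $r_i$ between any two $g_i$-blocks, so $B_i\le R_i+1$. Therefore $R_i$ and $B_i$ are $O(n^i)$, and the label of $\pi$ changes $O(n^d)$ times.

Replace each finite maximal factor with a constant label by a loop-free path with the same label and endpoints. Replace the final infinite factor by a lasso of length at most $n$ within its states. The new label is stuttering equivalent to the old one. So $ct(M)=O(n^{d+1})$. ∎

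### A.4 Proof of Theorem 4

For part 1, guess a lasso within the bound of Theorem 1 and check it in polynomial time. The claim about $\Pi$ follows from the two properties quoted in Section 2.

For part 2, membership in PSPACE follows by searching the product of the marking graph with $A$ on the fly. For hardness we reduce from the truth of quantified Boolean formulas (Stockmeyer and Meyer 1973).

**Two truth values.** Since the degree is infinite, the nesting graph has a cycle, say through $(c,x)$. Each edge of the cycle gives a wrapper $U_iS_i\,a_i\langle\,\cdot\,\rangle\,T_iV_i$. Let $F[G]$ be $G$ enclosed in all these wrappers, with that of the first edge outermost. Write

$$F[G]=U\,E[G]\,V,$$

where $U=U_1$ and $V=V_1$. We use $F$ and $E$ also for the induced monotone maps on types. By (2),

$$F(x)=x,\qquad uE(x)=u,\qquad E(x)v=v,\qquad c[F[\ast]]=c .$$

The chain $0\le F(0)\le F(F(0))\le\cdots$ stabilises at a type $z\le x$ with $F(z)=z$. By the last equation above, $c[z]$ is not faulty, since $c[0]$ is not.

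**Evaluating a formula.** Let $\theta$ be a closed quantified Boolean formula in negation normal form with distinct bound variables. Let $X$ and $C$ represent $x$ and $c$. To each subformula under an assignment we associate a segment:

- a literal gives $F[X]$ if it is true, and $F[\emptyset]$ if it is false;
- a disjunction or existential quantifier gives $F[G_1+G_2]$;
- a conjunction or universal quantifier gives $U\,E[G_1]\,E[G_2]\,V$.

Here $G_1,G_2$ belong to the two operands, or to the two values of the quantified variable.

By induction, true formulas get type $x$ and false ones get a type at most $z$. For sums this follows from $z\le x$. In the third case two true arguments give $uE(x)E(x)v=x$. If one argument is false, the type is at most

$$uE(z)E(x)v=F(z)=z\qquad\text{or}\qquad uE(x)E(z)v=F(z)=z .$$

Let $G$ be the segment of $\theta$. Then $M=C[F[G]]$ is faulty iff $\theta$ is true.

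The structure $M$ is a tree of modules of bounded size. There is a top module $C[F[\emptyset]]$, a module for each node of the evaluation tree of $\theta$, and the copies of $X$. The ports are bases of loops. Proposition 3 gives $rd(M)=O(|\theta|)$.

**Removing dead ends.** Keep only one initial state of $C$, chosen so that $C[F[X]]$ remains faulty. By Proposition 2, $M$ is still faulty iff $\theta$ is true.

A nonzero type has a representative that has an entry and in which every state is an exit or has a successor. To obtain it, repeatedly delete offending states. Choose all representatives in this way. Our constructions preserve the property, so dead ends occur only in the top module. Delete these repeatedly as well. The top port is never deleted, as it has a successor in $G$.

**The net.** The module of a subformula does not depend on the assignment. The net has:

- a place for each state of the top module, of $X$, and of the module of each subformula occurrence;
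- *call places*: one for the top module, one for each literal, and two for each connective or quantifier;
- the places in $AP$.

A state of $M$ corresponds to the marking that consists of its place, the call places on the branch leading to its module, and its propositions.

An edge inside a module becomes a transition that moves the control token. A transition from a port to an entry also marks the call place, and a transition from an exit back to the port consumes it. A transition from a literal into $X$ additionally consumes and restores the call place of the quantifier choice that makes the literal true. Every transition updates the places in $AP$ from its source label to its target label.

Exactly one marked call place leads to the current module, unless that module is the top one. So returns go to the right port, and the reachable markings form exactly the reachable part of $M$. The net is 1-safe and deadlock-free, and it is computed in polynomial time together with a valid bound $n=O(|\theta|)$. ∎

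### A.5 Proof of Theorem 5

We show that the nesting graph can be explored in polynomial space, and then give the two reductions.

**Upper bounds.** A triple $x=(P,P',W)$ is a segment type iff the following hold.

1. Each pair in $P$ or $P'$ belongs to the same component of the type of some word whose type is at most $x$.
2. For each $p\in W$, some infinite word is accepted from $p$ and from no state outside $W$.

For necessity, take the labels of witnessing paths. For sufficiency, take the sum of the words in condition 1 and of lassos without exits for condition 2. Such lassos exist because a nonempty ω-regular set contains an ultimately periodic word.

Condition 1 is tested by guessing a word letter by letter while keeping its type. Condition 2 is non-inclusion of Büchi automata, which is in PSPACE (Sistla, Vardi and Wolper 1987).

Nodes involve only context types of the form $(I,\text{not faulty},y)$. Such a triple is a context type iff $y$ is a segment type and $I$ is a union of sets, each consisting of the states that $A$ reaches on one nonempty word. For sufficiency, let a chain for each of these words lead to the hole, and attach a segment of type $y$ from the hole back to the hole.

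Thus nodes and terminal nodes are recognised in polynomial space. So are edges, by trying all $a,u,s,t,v$. Walks can be guessed using a binary counter. The degree is infinite iff some walk to a terminal node has more nodes than the graph. By Savitch's theorem the degree is computable in polynomial space. For LTL, first translate the formula into an automaton.

**Hardness for automata.** Universality of a nondeterministic finite automaton with language $R\subseteq\Gamma^*$ is PSPACE-complete (Stockmeyer and Meyer 1973). Add the new letters $\#,o,a,b,h$, and put

$$L=R\,\#\,\Sigma^\omega\ \cup\ \Gamma^*\#\,L_0 .$$

If $R=\Gamma^*$, then $L=\Gamma^*\#\Sigma^\omega$, and erasing loops gives a linear threshold. If $w\in\Gamma^*\setminus R$, the structures $w\#M_j$ built from the running example give an exponential threshold.

**Hardness for LTL.** The following problem is EXPSPACE-complete (van Emde Boas 1997). Given tiles with horizontal and vertical compatibility relations, a first tile, a last tile, and $m\ge1$ in unary, is there a tiling of a rectangle with $2^m$ columns?

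We let a suffix name the column to be checked. We recall a similar device in the hardness proof for LTL liveness by Kupferman and Vardi (2015).

Let $\Gamma$ consist of the pairs of a tile and an $m$-bit column number. A word $w\in\Gamma^*$ is *well formed* if it lists one or more complete rows, respects horizontal compatibility, and has the required first and last tiles. It *fails at $j$* if two consecutive occurrences of column $j$ carry vertically incompatible tiles.

Call the factors $aoa$ and $bob$ *defects*, with values 0 and 1. An infinite word *spells $j$* if it has a prefix in $(o(a+b))^*$ whose defects, from left to right, are the $m$ digits of $j$.

Let $L$ consist of the words $w\#v$ with $w\in\Gamma^*$ such that

1. $w$ is not well formed, or
2. $v$ spells a column at which $w$ fails, or
3. $v\in L_0$.

Encode letters by polynomially many propositions, decoding every valuation as some letter. This does not affect thresholds. Then $L$ has an LTL formula of polynomial size. Conditions 1 and 3 are direct. For condition 2, digit $i$ of the spelled number can be read from any position of $w$ by $\neg\#\,\mathsf U\,(\#\wedge\mathsf X\delta_i)$, where $\delta_i$ locates the $i$-th defect with $i$ nested untils. Comparing digits gives a formula $J$ for "the current column is the spelled one". One further until relates a position satisfying $J$ to the next such position.

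If $w$ encodes a tiling, then only condition 3 can hold in the structures $w\#M_j$, so the threshold is exponential.

It remains to show that the threshold is linear when there is no tiling. Let $rd(M)\le n$, and call a lasso *short* if its length is $O(m^2n)$.

**Lemma 7.** *Let $\sigma$ be a reachable state.*

*(a) If an infinite path from $\sigma$ spells $j$, then so does a short lasso from $\sigma$.*

*(b) If a path from $\sigma$ has its label in $L_0$, then either a short lasso from $\sigma$ does too, or every $j$ is spelled by a short lasso from $\sigma$.*

*Proof.* In (a), consider the prefix ending with the $m$-th defect. In (b), consider the prefix before the first $h$. The middle positions of the defects split this prefix into at most $m+1$ stretches. Each stretch is labelled by a factor of $(oaob)^\omega$, so its positions have phases modulo 4.

Whenever a state occurs twice in a stretch in the same phase, cut out the cycle between the occurrences. This preserves the hypothesis.

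Any remaining repetition in the interior of a stretch is of an $o$-state, occurring once after $a$ and once after $b$. Omitting the cycle between these occurrences creates one defect. Running it twice creates one defect of the other value.

If all stretches are shorter than $m(n+3)$, the prefix has length $O(m^2n)$. Otherwise the first long stretch begins with $m$ disjoint windows of $n+3$ positions. The $n+1$ inner positions of each window contain a repetition. Using these, we can extend the defects preceding the stretch by any digits, within $O(mn)$ further states.

In either case, continue along the old path until a state of the continuation repeats. This gives the required short lasso. ∎

Suppose there is no tiling, and let a counterexample in $M$ have the label $w\#v$.

- Under condition 1, either $w$ is empty or the violation is witnessed by its first letter, its last letter or two adjacent letters. Keep the witness, erase loops elsewhere in $w$, and finish with a lasso of length at most $n$.
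- Under condition 2 with $w$ well formed, the failure is witnessed by a factor of length $2^m+1$. Keep that factor, erase loops before and after it in $w$, and apply Lemma 7(a).
- Under condition 3, erase all loops in $w$ and apply Lemma 7(b). Its first alternative gives a counterexample. So does the second, because the new prefix is not well formed or fails at some column.

In each case $ct(M)=O(n)$, with a constant that depends only on the formula. This proves Theorem 5. ∎
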